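# A short proof of the edge separator theorem for graphs excluding a minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joret, Lochet and Seweryn proved that $K_t$-minor-free graphs have small balanced edge separators, and that their line graphs are contained in blow-ups of graphs of treewidth at most $t-2$. We give a short, self-contained proof of both theorems with the original constants. It rests on one splitting lemma, proved by a telescoping count. A small change to the count gives a sharper bound in terms of the degree sequence.

## 1. Introduction

Graphs are finite and simple, and $L(G)$ is the line graph of $G$. The strong product $H\boxtimes K_s$ is obtained from $H$ by replacing each vertex by a clique of size $s$ and each edge by a complete bipartite graph.

**Theorem 1** (Joret, Lochet and Seweryn [6]). *Let $t\ge 3$, let $G$ be a $K_t$-minor-free graph with $m$ edges and maximum degree $\Delta$, and put*
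$$p=\sqrt{(t-3)\Delta m}+\Delta .$$

*(a) For every weight function $w\colon V(G)\to[0,\frac12]$ of total weight $1$, there is a set $F$ of at most $(t-1)\lfloor p\rfloor$ edges such that every component of $G-F$ has weight at most $\frac12$.*

*(b) $L(G)$ is isomorphic to a subgraph of $H\boxtimes K_{\lfloor p\rfloor}$ for some graph $H$ of treewidth at most $t-2$.*

These are Theorems 1 and 2 of [6]. Their Theorem 3, that $\operatorname{tw}(L(G))\le (t-1)\lfloor p\rfloor-1$, follows from (b) by blowing up the bags. If $G$ has $n$ vertices, then $m=O(t\sqrt{\log t}\,n)$ by Kostochka [7] and Thomason [12], so the bound in (a) is $O(t^2(\log t)^{1/4}\sqrt{\Delta n})$.

### Previous work

Edge separators of order $\sqrt{\Delta n}$ were found for planar graphs by Diks, Djidjev, Sýkora and Vrťo [3], and for graphs of bounded genus by Sýkora and Vrťo [11].

For vertex separators in $K_t$-minor-free graphs, Alon, Seymour and Thomas [1] proved the bound $t^{3/2}\sqrt n$. Illingworth, Scott and Wood [5] gave a product version. The optimal order $O(t\sqrt n)$ was recently obtained by Lin [9] and by Conroy, Le and Spalding-Jamieson [2], using optimal transport. Deleting all edges at such a vertex separator gives only $O(t\Delta\sqrt n)$, which has the wrong dependence on $\Delta$.

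The simplest proof of Theorem 1 that I know of is the original one [6]. It has four stages.

1. It quotes the connecting-tree lemma [1, (2.1)].
2. It transfers that lemma to edges by applying it in a line graph.
3. It constructs rooted partitions of subgraphs of $L(G)$ by a five-case induction, gluing them by clique-sums.
4. It obtains (a) by taking a tree-decomposition of $L(G)$, assigning the vertices of $G$ to bags, and orienting the tree.

### What is new

The contribution is a simpler proof, given in Section 2, which quotes no result.

- Stages 1 and 2 are replaced by one inequality, (1) below, for a sequence of vertex colourings. No auxiliary graph or vertex cut is used.
- Stage 3 is replaced by repeating a single operation: splitting a connected vertex set into connected pieces. There are no rooted partitions, clique-sums or reduction cases.
- Stage 4 disappears. The separator is read off from the last set of weight more than $\frac12$ to be split.

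Two ideas are inherited from [1], by way of [5, 6]. One is to maintain a clique model that either gains a small branch set or has a branch set enlarged. The other is to make a cut minimal so that the enlargement is possible. Our colourings play the role of the distance layers in [1]. Bounding treewidth by the order in which parts are created is familiar from chordal partitions [10].

Section 3 is not needed for Theorem 1. It shows that the construction runs in polynomial time, as that of [6] does, and that $\Delta m$ can be replaced by the smaller quantity $\sum_v\binom{d(v)}2$.

## 2. The proof

We may assume $m\ge1$. A vertex set is *connected* if it is nonempty and induces a connected subgraph. Two disjoint sets *touch* if an edge joins them. A *model* is a family of pairwise disjoint, pairwise touching connected sets. Since $G$ is $K_t$-minor-free, a model has at most $t-1$ members.

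A *split* of a connected set $C$ is a partition of $C$ into at least two connected *pieces*, with at most $p$ edges joining different pieces. We say that these edges are *cut*.

**Lemma 2.** *Let $\{C,U_1,\dots,U_h\}$ be a model with $h\ge0$ and $|C|\ge2$. Then $C$ has a split with the following property. For every piece $D$ with $|D|\ge2$, some set $W\supseteq C\setminus D$ forms a model together with $D$ and those $U_j$ that touch $D$.*

*Proof.* Call a subset of $C$ *full* if it touches every $U_j$. Put $q=\sqrt{(t-3)\Delta m}$ and $r=\lfloor p/\Delta\rfloor$, so that $q<\Delta r\le p$.

**Case 1: some full connected set $T\subseteq C$ has at most $r$ vertices.**

Take as pieces the single vertices of $T$ and the components of $G[C\setminus T]$. Every cut edge has an end in $T$, so at most $\Delta r\le p$ edges are cut. Given a component $D$, let $W=C\setminus D$. Every component touches $T$, so $W$ is connected and touches $D$. It touches every $U_j$ because it contains $T$.

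**Case 2: there is no such set.**

Define colourings $c_1,\dots,c_r$ of $C$ as follows:

> $c_s(v)$ is the largest $i\in\{0,\dots,h\}$ such that some connected set $X\subseteq C$ with $v\in X$ and $|X|\le s$ touches all of $U_1,\dots,U_i$.

Call such an $X$ a *witness* for $v$. Since Case 1 fails, all colours are at most $h-1\le t-3$. A vertex of colour $i$ has no neighbour in $U_{i+1}$, as otherwise its witness would touch $U_{i+1}$ too. Hence no monochromatic set is full.

Let $uv$ be an edge of $G[C]$ and let $s<r$. If $X$ is a witness for $u$ or for $v$ in $c_s$, then $X\cup\{u,v\}$ is connected and has at most $s+1$ vertices. Therefore
$$\max\{c_s(u),c_s(v)\}\ \le\ \min\{c_{s+1}(u),c_{s+1}(v)\}. \tag{1}$$
Telescoping gives $\sum_{s=1}^r|c_s(u)-c_s(v)|\le t-3$. Summing over the edges, we find a colouring $c_s$ whose number of bichromatic edges is at most
$$\frac{(t-3)m}{r}=\frac{q^2}{\Delta r}\le q\le p .$$

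Take as pieces the components of its colour classes. Then, as long as two touching pieces have a union that is not full, merge them. At the end, at most $p$ edges are cut and no piece is full. Since $C$ is full, there are at least two pieces, so we have a split.

Given a piece $D$, choose a set $U_i$ that does not touch $D$, and let $W=U_i\cup(C\setminus D)$. Every piece that touches $D$ also touches $U_i$, because its union with $D$ is full. Every component of $G[C\setminus D]$ contains such a piece, because $C$ is connected. So $W$ is connected and touches $D$. It is disjoint from every $U_j$ with $j\ne i$, and it touches each of them because it contains $U_i$. ∎

*Proof of Theorem 1.* Start with the partition of $V(G)$ into components. In round $k=1,2,\dots$, choose a part $C_k$ with at least two vertices and replace it by the pieces of a split. Let $F_k$ be the set of edges cut in this round. Stop when all parts are single vertices. The sets $F_k$ then partition $E(G)$, and $|F_k|\le\lfloor p\rfloor$.

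We choose the splits so as to maintain the following invariant.

> $(*)$ Each current part $C$ with $|C|\ge2$ belongs to a model $\{C,U_1,\dots,U_h\}$ such that every edge leaving $C$ ends in some $U_j$ and, for each $j$, all edges between $C$ and $U_j$ were cut in the same round.

The sets $U_j$ need not be current parts. Initially $(*)$ holds with $h=0$. In round $k$, apply Lemma 2 to $C_k$ and its model. Give each new piece $D$ with $|D|\ge 2$ the model provided by the lemma, and let the other parts keep theirs. An edge leaving $D$ is of one of two kinds:

- it ends in $C_k\setminus D\subseteq W$, and is cut in round $k$; or
- it ends in some $U_j$, which then touches $D$ and so belongs to the new model.

Thus $(*)$ is preserved.

Let $B_k$ be the set of rounds $a<k$ such that some edge of $F_a$ has an end in $C_k$. The edges cut before round $k$ that have an end in $C_k$ are exactly the edges leaving $C_k$. So $(*)$ gives
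$$|B_k|\le t-2. \tag{2}$$

**(a)** Call a set *heavy* if its weight exceeds $\frac12$. If no component of $G$ is heavy, take $F=\emptyset$. Otherwise some $C_k$ is heavy: single vertices are not heavy, so every heavy part is eventually split. Take the last such $k$ and put
$$F=F_k\cup\bigcup_{a\in B_k}F_a .$$
By (2), $|F|\le(t-1)\lfloor p\rfloor$. Each component of $G-F$ is either disjoint from $C_k$ or contained in a piece of $C_k$. In the first case it is not heavy because $C_k$ is. In the second case it is not heavy by the choice of $k$.

**(b)** Let $H$ be the graph on the rounds in which $a<k$ are adjacent when $a\in B_k$. If an edge of $F_a$ and an edge of $F_k$ share an end and $a<k$, then that end lies in $C_k$, so $a\in B_k$. Hence sending the $i$th edge of $F_k$ to $(k,i)$ embeds $L(G)$ in $H\boxtimes K_{\lfloor p\rfloor}$.

Suppose $a<b$ both lie in $B_k$. Then $C_b$ meets $C_k$, so $C_k\subseteq C_b$, since parts are only ever refined. It follows that $a\in B_b$. Thus $B_k$ is a clique of $H$. By (2), $H$ is built by repeatedly adding a vertex whose earlier neighbours form a clique of size at most $t-2$, so $\operatorname{tw}(H)\le t-2$. Explicitly, take the bags $B_k\cup\{k\}$, and for $k>1$ join bag $k$ to bag $\max B_k$, or to bag $1$ if $B_k=\emptyset$. ∎

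## 3. Two complements

### Polynomial time

The proof of Lemma 2 uses only three properties of the colourings:

- each $v$ lies in a connected subset of $C$ of size at most $s$ that touches $U_1,\dots,U_{c_s(v)}$;
- a vertex of colour $i<h$ has no neighbour in $U_{i+1}$;
- inequality (1) holds.

The following local rule also produces colourings with these properties. Put $c_0\equiv0$. To compute $c_s(v)$, let $i$ be the largest value of $c_{s-1}$ on $v$ and its neighbours in $C$. Increase $i$ while $i<h$ and $v$ has a neighbour in $U_{i+1}$, and let $c_s(v)$ be the final value.

The last two properties hold by construction. For the first, use $\{v\}$ when $s=1$. When $s>1$, add $v$ to the set already found for the vertex that supplied the maximum.

If colour $h$ appears in one of $c_1,\dots,c_r$, we have a set $T$ for Case 1. Otherwise the argument of Case 2 applies. There are fewer than $n$ rounds, so $F$, $H$ and the embedding can be found in time polynomial in $n$, uniformly in $t$.

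### A bound in terms of the degree sequence

Let $d(v)$ be the degree of $v$ in $G$, and put
$$M=|E(L(G))|=\sum_v\binom{d(v)}2\le(\Delta-1)m .$$

**Theorem 3.** *Theorem 1 remains true with $p=\sqrt{(t-3)M}+\Delta$.*

For example, if all but a bounded number of vertices have bounded degree, this gives $p=O_t(\sqrt n+\Delta)$ in place of $O_t(\sqrt{\Delta n})$.

Separator bounds of this order are known. Gazit and Miller [4] proved one for planar graphs. For minor-free graphs, related bounds follow from Lee's theorem on region intersection graphs [8], and from a recent bound on weighted treewidth that uses the graph minor structure theorem [13]. I have not seen the explicit statement of Theorem 3 elsewhere.

*Proof.* It suffices to prove Lemma 2 for the new $p$. Put $q=\sqrt{(t-3)M}$, and let $e(X)$ be the number of edges of $G$ with an end in $X$. If some full connected $T\subseteq C$ has $e(T)\le p$, argue as in Case 1.

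Suppose there is no such $T$. Then no single vertex is full, so $2\le h\le t-2$. Also $M>0$, since some edge leaving $C$ shares an end with an edge inside $C$. Hence $q>0$. For $v\in C$ and $0\le i\le h$, define
$$f_i(v)=\min_X e(X)-\tfrac12 d(v),$$
where $X$ ranges over the connected subsets of $C$ that contain $v$ and touch $U_1,\dots,U_i$. Then $f_0(v)\le\Delta/2$ and $f_h(v)>\Delta/2+q$. Moreover, $f_{i+1}(v)=f_i(v)$ whenever $v$ has a neighbour in $U_{i+1}$.

If $uv$ is an edge of $G[C]$, adding $v$ to a set containing $u$ increases $e$ by at most $d(v)-1$. Together with the symmetric statement, this gives
$$|f_i(u)-f_i(v)|\le \ell(uv):=\tfrac12\bigl(d(u)+d(v)\bigr)-1 .$$
The numbers $\ell(uv)$ are nonnegative, and their sum over $E(G)$ is $M$.

Choose $\theta$ uniformly from $[\Delta/2,\ \Delta/2+q]$, and colour $v$ with the largest $i$ such that $f_i(v)\le\theta$. The colours lie in $\{0,\dots,h-1\}$, and a vertex of colour $i$ has no neighbour in $U_{i+1}$. So no monochromatic set is full.

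An edge $uv$ is bichromatic only if $\theta$ lies between $f_i(u)$ and $f_i(v)$ for some $1\le i\le h-1$. This has probability at most $(t-3)\ell(uv)/q$. Some $\theta$ therefore gives at most $(t-3)M/q=q$ bichromatic edges. Now form the pieces, merge them and define $W$ exactly as in Case 2. ∎
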